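\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[$\cW(2,\delta)$-Algebras]{Classification of $\cW(2,\delta)$-Algebras with Vanishing Self-Coupling}
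\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\cW(2,\delta)$-algebra is a simple vertex operator superalgebra strongly generated by the conformal vector and one primary vector of weight $\delta$. We classify those with vanishing self-coupling for every half-integer $\delta\ge5/2$ and every integer $\delta\ge7$. Together with the known small cases, this determines all $\cW(2,\delta)$-algebras for which $\delta$ is not an even integer.
\end{abstract}

\maketitle

\section{Introduction}

The simplest way to enlarge the Virasoro algebra is to adjoin one primary field $W$ of weight $\delta$ and to require that its operator product expansion close. The result is called a $\cW(2,\delta)$-algebra. Conformal covariance fixes every structure constant in terms of the central charge $c$ and the self-coupling $C$ of $W$, and $C=0$ unless $\delta$ is an even integer. The problem is to decide when the Jacobi identity holds modulo null fields. It goes back to Zamolodchikov \cite{Za} and Bouwknegt \cite{Bo}; see \cite{BS} for a survey.

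The problem has been treated one weight at a time. Blumenhagen et al.\ and Kausch--Watts reached $\delta=8$ \cite{BFKNRV,KW}. Eholzer, Honecker and H\"ubel treated $\delta=9,10$ and checked two of the three conditions for $\delta=11$ \cite{EHH}. Apart from a few small weights, the solutions with $C=0$ fell into series: extensions of minimal models, Kausch's singlet algebras \cite{Ka}, and Flohr's parabolic algebras \cite{Fl}. The fermionic series are listed in \cite{EH}. In \cite{EHH} the fermionic list is believed to be complete, and the known series are expected to contain all rational models of large weight.

The available general results do not decide this. Classifications through a classical limit \cite{BW,DKW} do not see isolated central charges. The recent classification at $c=1$ \cite{GR} fixes the central charge and assumes rationality. The difficulty is that the Jacobi identity involves Virasoro descendants of level about $2\delta$, whose coefficients are not known in closed form. Accidental solutions do occur: $\cW(2,5)$ exists at $c=134\pm60\sqrt5$.

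We prove that the known series are complete when $C=0$. No rationality, unitarity or semisimplicity over the Virasoro algebra is assumed.

The proof has two parts. First, we show that $W$ is a degenerate Virasoro field. Otherwise the Jacobi identity would hold between arbitrary Verma modules. A few matrix elements then give equations for polynomials in the highest weight, and these have no solution. Testing Jacobi identities on highest-weight vectors was used for individual algebras in \cite{EFHHNV}; here it is done uniformly in $\delta$.

Second, degeneracy makes the vertex algebra a commutative algebra in a Virasoro tensor category. The two edges of the Kac table give two copies of quantum $\mathfrak{sl}_2$, which we separate. The remaining cases are decided by the subgroups of $PSL_2(\C)$ and by the theorem of Kirillov and Ostrik \cite{KO}.

Write $c_{p,q}=1-6(p-q)^2/pq$ and
\[
\mathcal D=\{\tfrac52,\tfrac72,\tfrac92,\dots\}\cup\{7,8,9,\dots\}.
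\]

\begin{thm}\label{thm:main}
Let $\delta\in\mathcal D$ and $c\in\C$. A $\cW(2,\delta)$-algebra of central charge $c$ with vanishing self-coupling exists if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $c=c_{p,q}$ and $\delta=(p-2)(q-2)/4$, with $p,q\ge3$ coprime;
\item[(B)] $c=c_{p,12}$ and $\delta=(p-4)/2$, with $p$ prime to $6$;
\item[(C)] $c=c_{p,1}$ and $\delta=2p-1$, with $p$ an integer;
\item[(D)] $c=1-8\delta$ and $\delta\in\frac32\Z$.
\end{enumerate}
It is unique up to isomorphism. If $\delta\in\mathcal D$ is not an even integer, these are all the $\cW(2,\delta)$-algebras.
\end{thm}

\begin{cor}\label{cor:nogo}
Let $V$ be a vertex operator superalgebra of CFT type whose central charge is not a rational number less than $1$. Let $W\in V$ be primary of weight $\delta\in\mathcal D$, with $W_{(2\delta-1)}W\ne0$. Then some $W_{(j)}W$ with $j\ge0$ lies outside the Virasoro subalgebra.
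\end{cor}

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts we use. Sections~\ref{sec:jacobi} and~\ref{sec:integer} prove degeneracy. Sections~\ref{sec:generic} and~\ref{sec:minimal} classify the degenerate algebras. Section~\ref{sec:completion} proves existence and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$\cW(2,\delta)$}{W(2,delta)}-algebras}

Our vertex operator superalgebras are over $\C$ and of CFT type: $V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$, $V_0=\C\one$, and $V_n$ has parity $2n$. For $\delta>2$, a \emph{$\cW(2,\delta)$-algebra} is a simple such $V$, strongly generated by $\omega$ and a nonzero primary vector $W\in V_\delta$. Write
\[
Y(W,z)=\sum_j W_{(j)}z^{-j-1}=\sum_{m\in\delta+\Z}W_mz^{-m-\delta}.
\]
Let $\om$ be the Virasoro subalgebra and $U$ the Virasoro submodule generated by $W$. Since $V_1=0$, there is a nondegenerate invariant form on $V$. The \emph{self-coupling} is $C=(W,W_0W)$ if $\delta\in\Z$, and $C=0$ otherwise. Skew-symmetry gives $C=0$ for odd $\delta$.

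\begin{lem}\label{lem:basic}
Let $V$ be a $\cW(2,\delta)$-algebra with $C=0$.
\begin{enumerate}
\item $c\ne0$, $(W,W)\ne0$, and $W_{(j)}W\in\om$ for $j\ge0$.
\item $V$ is determined by $(c,\delta)$. It has a $\Z/2$-grading $V=V^+\oplus V^-$ with $\omega\in V^+$ and $W\in V^-$.
\item A nonzero primary vector in $V^+$ has weight $0$ or weight at least $2\delta$. The module $U$ has no nonzero singular vector of level less than $2\delta$.
\end{enumerate}
\end{lem}

Singular vectors are always understood to have positive level.

\begin{proof}
The spaces $\om$ and $U$ are orthogonal, and they span $V$ in weights less than $2\delta$. Hence both are nondegenerate in these weights, so $c\neq0$ and $(W,W)\ne0$. By the Ward identities, the pairing of $W_{(j)}W$ with a descendant of $W$ is a multiple of $C$. This proves (1). Its pairing with a descendant of $\one$ is a multiple of $(W,W)$ determined by $(c,\delta)$. So $(c,\delta)$ determines the brackets $[W_m,W_n]$ once $W$ is normalized.

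These brackets determine all vacuum expectation values of products of modes, and hence the simple algebra $V$. Expectation values with an odd number of modes of $W$ vanish, by induction on that number. Thus the spans $V^\pm$ of monomials with an even, respectively odd, number of such modes are orthogonal. This proves (2).

Finally, $V^+$ equals $\om$ in weights less than $2\delta$, and $V^-$ equals $U$ in weights less than $3\delta$. A singular vector in a highest-weight module is orthogonal to that module, so (3) follows.
\end{proof}

\subsection{Virasoro tensor categories}

Write $c=13-6t-6t^{-1}$ and
\[
h_{r,s}=\frac{r^2-1}{4}\,t-\frac{rs-1}{2}+\frac{s^2-1}{4}\,t^{-1}\qquad(r,s\ge1).
\]
The Verma module $M(h)$ is reducible exactly when $h=h_{r,s}$ for some $r,s$. Its lowest singular vector has level equal to the least such $rs$. Let $L_{r,s}$ be the irreducible quotient. If $t=p/q$ with $p,q\ge1$ coprime, then $4pq\,h_{r,s}=(rp-sq)^2-(p-q)^2$. Therefore
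\begin{equation}\label{eq:cong}
h_{r,s}\in\tfrac12\Z\quad\Longrightarrow\quad r^2\equiv1\pmod q,\qquad s^2\equiv1\pmod p .
\end{equation}

The $C_1$-cofinite modules over the universal Virasoro vertex algebra $\Vir^c$ form a braided tensor category $\cO_c$, with twist $\theta=e^{2\pi iL_0}$. It contains every proper quotient of a Verma module \cite{CJORY}. Extensions of $\Vir^c$ that are unions of objects of $\cO_c$ correspond to supercommutative algebras in its direct limit completion \cite{CMY}. We use the following descriptions.

\begin{enumerate}
\item[(T1)] Let $t\notin\Q$ \cite{CJORY}. Then $\cO_c$ is semisimple and rigid. The modules $X_r=L_{r,1}$ and $Y_s=L_{1,s}$ generate subcategories $\cC_X$ and $\cC_Y$ with $\mathfrak{sl}_2$ fusion rules, and $X_r\boxtimes Y_s=L_{r,s}$.

\item[(T2)] Let $t=p\in\Z_{\ge1}$ \cite{Mc,MY}. The simple objects are the $L_{r,s}=L_{r,1}\boxtimes L_{1,s}$ with $s\le p$. They are rigid and self-dual, and each is the quotient of a Verma module by its lowest singular vector. The $L_{r,1}$ generate $\operatorname{Rep}SL_2$, with associator and braiding rescaled on the even-dimensional representations. For $1<s<p$, the module $L_{1,s}\boxtimes L_{1,s}$ is the direct sum of $L_{1,1}$ and modules with simple heads $L_{1,\ell}$, $3\le\ell\le p$. The value $\ell=3$ occurs.

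\item[(T3)] Let $t=p/q$ with $p,q\ge2$ coprime \cite{MS}. There are Kac modules $K_{r,s}$, whose composition factors occur in $M(h_{r,s})$, with $K_{1,1}=\Vir^c$. If $r<q$ or $s<p$, then $K_{r,s}$ is the quotient of $M(h_{r,s})$ by its singular vector of level $rs$. Put $X_r=K_{r,1}$ and $Y_s=K_{1,s}$. Then $X_r\boxtimes Y_s=K_{r,s}$, and this module is rigid and self-dual for $r\le q$, $s\le p$. There are exact sequences
\[
0\to K_{r,s-1}\to Y_2\boxtimes K_{r,s}\to K_{r,s+1}\to0,
\]
which split exactly when $p\nmid s$, and likewise for $X_2$ and $q$.
\end{enumerate}
In (T3), the Verma embedding diagrams show that $L_{r,s}$ with $r<q$, $s<p$ is a composition factor of $M(h)$ only for $h=h_{r,s}$. In (T1) and (T3), the objects $X_2$ and $Y_2$ have dimensions $-2\cos\pi t$ and $-2\cos(\pi/t)$. Their squares have two-dimensional endomorphism algebras, so their braidings are the Kauffman braidings.

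The braiding makes $\boxtimes:\cO_c\times\cO_c\to\cO_c$ a monoidal functor. We use this to identify $(X\boxtimes Y)^{\boxtimes n}$ with $X^{\boxtimes n}\boxtimes Y^{\boxtimes n}$. In (T1) it identifies $\cO_c$, as a monoidal category, with the Deligne product of $\cC_X$ and $\cC_Y$.

\subsection{Temperley--Lieb categories}\label{sub:TL}

Let $\cT$ be the additive Karoubi envelope of the Temperley--Lieb category with Kauffman parameter $A$, where $\zeta=A^4$ has order $p\ge2$. Its indecomposable objects are the tilting modules $T_n$, $n\ge0$, and $T_n$ is negligible exactly when $n\ge p-1$. The negligible morphisms form the only nonzero proper tensor ideal \cite{GW,Co}. In particular, they factor through negligible objects.

The only negligible $T_n$ admitting a nonzero map $\iota:\one\to T_n$ is $T_{2p-2}$. Its endomorphism algebra is spanned by $\id$ and the nilpotent map $\iota\iota^*$, and its twist is
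\begin{equation}\label{eq:log}
\theta=\id+\lambda\,\iota\iota^*,\qquad\lambda\ne0 .
\end{equation}
To see that $\lambda\neq0$, deform $\zeta$ to $\zeta+\epsilon$. Generically the object splits into two summands with twists $1$ and $(\zeta+\epsilon)^{p(p-1)}$. If $\lambda$ were zero, $(\theta-\id)/\epsilon$ would specialize to an endomorphism of $T_{2p-2}$ with two distinct eigenvalues.

The integer-spin part of the semisimple quotient of $\cT$ is a Galois conjugate of that of the category of $\widehat{\mathfrak{sl}}_2$ at level $p-2$. By \cite{KO}, a connected commutative algebra in it, with trivial twist and nondegenerate pairing, is $\one$ or one of
\begin{equation}\label{eq:KO}
\begin{gathered}
T_0\oplus T_{p-2}\quad(p\equiv2\bmod4,\ p\ge6),\qquad T_0\oplus T_6\quad(p=12),\\
T_0\oplus T_{10}\oplus T_{18}\oplus T_{28}\quad(p=30).
\end{gathered}
\end{equation}

\section{The Jacobi identity between Verma modules}\label{sec:jacobi}

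In Sections~\ref{sec:jacobi}--\ref{sec:minimal}, $V$ is a $\cW(2,\delta)$-algebra with $C=0$ and $\delta\in\mathcal D$.

\begin{thm}[Degeneracy]\label{thm:deg}
The module $M(\delta)$ is reducible, and its lowest singular vector vanishes in $U$.
\end{thm}

If $\om$ is a minimal model, then $U$ is irreducible and degenerate, and there is nothing to prove. If $M(\delta)$ has a singular vector of level less than $2\delta$, we apply Lemma~\ref{lem:basic}(3). In this section and the next we therefore assume
\begin{equation}\label{eq:assume}
\om=\Vir^c,\qquad M(\delta)\to U\text{ is bijective in weights less than }3\delta,
\end{equation}
and derive a contradiction.

\subsection{The test equations}

The commutator formula expresses $[W_m,W_n]$ through modes of the vectors $W_{(j)}W\in\Vir^c$. The same expression defines an operator $B_{m,n}$ on every Verma module. Let $\varepsilon=-1$ for $\delta\in\Z$ and $\varepsilon=1$ otherwise. Then $B_{n,m}=\varepsilon B_{m,n}$ and
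\begin{equation}\label{eq:cov}
[L_k,B_{m,n}]=\bigl((\delta-1)k-m\bigr)B_{m+k,n}+\bigl((\delta-1)k-n\bigr)B_{m,n+k}.
\end{equation}
Let $v$ be the highest-weight vector of $M(h)$. The PBW coordinates of $B_{m,n}v$ are polynomials in $h$. Define $P_m(h)$ by $B_{m,-m}v=P_m(h)v$. It is a polynomial in $m$ and $h$, and $P_\delta(0)\ne0$ because $(W,W)\ne0$.

Let $k\in\delta+\Z$ and let $h$ be generic. By \cite{Li} there is an intertwining operator of type $\binom{M(h+k)}{M(\delta)\ M(h)}$ with leading coefficient $1$. Let $\phi_l$ be the modes of its primary field. The Jacobi identity for the singular products of three copies of $W$ is a family of identities in $U$, in weights less than $3\delta$. They involve only the vectors $W_{(j)}W$ and the $\Vir^c$-module structure of $U$. By \eqref{eq:assume} they hold in $M(\delta)$. Taking modes gives
\begin{equation}\label{eq:jac}
[\phi_l,B_{m,n}]+[\phi_m,B_{n,l}]+[\phi_n,B_{l,m}]=0 .
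\end{equation}
We write $J(l,m,n)$ for the matrix element of \eqref{eq:jac} between highest-weight vectors, where $k=-l-m-n$.

For $a\in M(h)$ of level $\ell$, let $f_k(a)$ be the coefficient of the highest-weight vector in $\phi_{\ell-k}a$. Then
\begin{equation}\label{eq:f}
f_k(v)=1,\qquad f_k(L_{-n}a)=(n\delta+\ell-k)f_k(a).
\end{equation}
These values do not depend on $h$. The equations $J(l,m,n)$ used below are polynomial identities in $h$, so they hold for every $h$.

\subsection{Leading terms}

Let $d$ be the largest degree in $h$ of the $P_m$. Let $\rho_m$ be the coefficient of $h^d$ in $P_m$. Then $\rho_{-m}=\varepsilon\rho_m$, and some $\rho_m$ is nonzero.

\begin{lem}\label{lem:lead}
Let $n=i+j>0$. Then $f_k(B_{-i,-j}v)$ has degree at most $d-1$, and its coefficient of $h^{d-1}$ is
\[
\frac{n\delta-k}{2n}\Bigl(\bigl((\delta-1)n+i\bigr)\rho_j+\varepsilon\bigl((\delta-1)n+j\bigr)\rho_i\Bigr).
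\]
\end{lem}

\begin{proof}
By \eqref{eq:cov}, the Shapovalov pairing of $B_{-i,-j}v$ with a PBW vector is a constant linear combination of the $P_m$. For $L_{-n}v$ it is
\[
\bigl((\delta-1)n+i\bigr)P_j+\varepsilon\bigl((\delta-1)n+j\bigr)P_i.
\]
Divide each PBW vector with $\ell$ factors by $h^{\ell/2}$. As $h\to\infty$, the Gram matrix then tends to an invertible diagonal matrix, whose entry for $L_{-n}v$ is $2n$; see \cite[Lecture~8]{KR}. So the coordinate of $B_{-i,-j}v$ along a monomial with $\ell$ factors is $O(h^{d-(\ell+1)/2})$. Only $L_{-n}v$ contributes to order $h^{d-1}$, and \eqref{eq:f} gives the formula.
\end{proof}

\begin{prop}\label{prop:fermion}
Assumption \eqref{eq:assume} is impossible for $\delta\in\frac12+\Z$.
\end{prop}

\begin{proof}
Let $m\ge\frac12$, $n=m+\frac12$ and $k=m+1$. In $J(-\frac12,-\frac12,-m)$ every $B$ raises the weight, so the terms with $B$ on the left vanish. The equation is
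\[
2f_k(B_{-1/2,-m}v)+f_k(B_{-1/2,-1/2}v)=0 .
\]
For $m=\frac12$, Lemma~\ref{lem:lead} gives $(\delta-\frac32)(\delta-\frac12)\rho_{1/2}=0$. Hence $\rho_{1/2}=0$. For general $m$ it then gives $(n\delta-k)\bigl((\delta-1)n+\frac12\bigr)\rho_m=0$. The first two factors are positive, so all $\rho_m$ vanish, a contradiction.
\end{proof}

\section{Integer weight}\label{sec:integer}

Now let $\delta\ge7$ be an integer, and continue to assume \eqref{eq:assume}.

\subsection{The equations up to level three}

Define polynomials $x,y,u_i,w_i$ in $h$ by
\begin{gather*}
B_{0,-1}v=xL_{-1}v,\qquad B_{1,-2}v=yL_{-1}v,\\
u:=B_{0,-2}v=(u_1L_{-2}+u_2L_{-1}^2)v,\\
w:=B_{-1,-2}v=(w_1L_{-3}+w_2L_{-1}L_{-2}+w_3L_{-1}^3)v .
\end{gather*}
Applying $L_1$ and $L_2$ and using \eqref{eq:cov}, we obtain
\begin{gather}
2hx=(\delta-1)P_1,\qquad 2hy=(\delta-2)P_2+(\delta+1)P_1,\label{eq:1}\\
3u_1+(4h+2)u_2=(\delta-1)y+(\delta+1)x,\label{eq:2}\\
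(4h+\tfrac c2)u_1+6hu_2=2(\delta-1)P_2,\label{eq:3}\\
4w_1+2(h+2)w_2=\delta u_1,\qquad 3w_2+6(h+1)w_3=\delta u_2,\label{eq:4}\\
5w_1+(4h+9+\tfrac c2)w_2+(18h+6)w_3=(2\delta-1)y-2\delta x.\label{eq:5}
\end{gather}
The equations $J(0,-1,-2)$, $J(1,0,-2)$, $J(2,-1,-2)$ and $J(1,-1,-2)$ are
\begin{gather}
f_3(w)-f_3(u)+(\delta-3)x=0,\label{eq:J0}\\
(2\delta-1)u_1+\delta(\delta-1)u_2-(\delta-1)y=(\delta+1)\,x(h+1),\label{eq:J1}\\
f_1(w)-P_2=(\delta+1)\,y(h+1)-P_2(h+1),\label{eq:J2}\\
f_2(w)-(\delta-2)y+P_1=P_1(h+2).\label{eq:J3}
\end{gather}
A polynomial with no displayed argument is evaluated at $h$. For the right sides of \eqref{eq:J1} and \eqref{eq:J2}, note that $B_{1,0}$ and $B_{2,-1}$ act on level one of $M(h+1)$ as $x(h+1)L_1$ and $y(h+1)L_1$. This follows from \eqref{eq:cov} with $k=-1$. Moreover $L_1\phi_{-2}v=(\delta+1)\phi_{-1}v$.

By \eqref{eq:1}, $P_1(0)=P_2(0)=0$. Since $c\ne0$, equation \eqref{eq:3} gives $u_1=hu_0$ with $u_0\in\C[h]$. Eliminating $P_1,P_2,y$ from \eqref{eq:1}--\eqref{eq:3} yields
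\begin{equation}\label{eq:x}
8(\delta+1)x=\bigl(4(5-\delta)h-\tfrac c2(\delta-2)\bigr)u_0+2(8h+10-3\delta)u_2 .
\end{equation}

\begin{lem}[A common zero]\label{lem:zero}
The set $Z$ of common zeros of the polynomials $x$, $y$, $u_1$, $u_2$, $w_1$, $w_2$, $w_3$ is finite and nonempty.
\end{lem}

\begin{proof}
\step{Step 1: the degree of $x$.} For $m\ge2$, Lemma~\ref{lem:lead} shows that the coefficient of $h^{d-1}$ in $J(0,-1,-m)$ is $\frac12(\delta^2-1)(\rho_m-m\rho_1)$. Thus $\rho_m=m\rho_1$ and $\rho_1\ne0$. The same coefficient in \eqref{eq:J3} gives
\[
\tfrac12(\delta-1)\bigl((3\delta-2)-3(\delta-2)\bigr)\rho_1=2d\rho_1 .
\]
Hence $d=\delta-1$ and $\deg x=\delta-2\ge5$. In particular $Z$ is finite.

\step{Step 2: the degree of a primitive solution.} Regard \eqref{eq:1}--\eqref{eq:J0} as a linear system over $\C(h)$. A solution is determined by $P_1$ and $P_2$. The case $m=2$ of Step~1 uses only this system, and shows that $P_2/P_1\to2$ as $h\to\infty$ for every nonzero solution. So the solution space is a line.

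By \eqref{eq:4}, \eqref{eq:x} and \eqref{eq:2}, each of $x,y,u_1,u_2,w_1$ is a combination of $(u_0,w_2,w_3)$ with coefficients of degrees at most $(1,1,2)$. Then \eqref{eq:5} and \eqref{eq:J0} become two equations for $(u_0,w_2,w_3)$ with the same degree bounds. They are independent, since the solution space is a line. Their $2\times2$ minors give a solution of degrees at most $(3,3,2)$.

If $u_0,w_2,w_3$ had no common zero, the vector of minors would be a polynomial multiple of $(u_0,w_2,w_3)$. This would give $\deg x\le4$. So they have a common zero, and it lies in $Z$.
\end{proof}

\subsection{Excluding a common zero}

Put
\[
K=3h^2-7h+2+c(h+1),\qquad F=(3h+6-\delta)(h+3-\delta).
\]
The kernel of $L_1$ at level three is spanned by
\[
\Lambda=\bigl((h+1)(h+2)L_{-3}-2(h+1)L_{-1}L_{-2}+L_{-1}^3\bigr)v .
\]
It satisfies $L_2\Lambda=-KL_{-1}v$ and $f_3(\Lambda)=(\delta-1)F$.

\begin{lem}\label{lem:R}
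At every zero of $x$ we have $R:=KE+FE'=0$, where
\begin{align*}
E&=3(3\delta^2-11\delta+12)u_1\\
&\qquad+2\bigl(\delta(\delta-1)(4\delta-12-3h)-6(\delta-2)(\delta-3)\bigr)u_2,\\
E'&=3(5\delta^2-29\delta+12)u_1\\
&\qquad+2\bigl(\delta(\delta-1)(3h+8+c)-12(2\delta-1)(2h+1)\bigr)u_2 .
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:4},
\[
w=\Bigl(\frac{\delta u_1}4-\frac{\delta(h+2)u_2}6\Bigr)L_{-3}v+\frac{\delta u_2}3L_{-1}L_{-2}v+w_3\Lambda .
\]
Put $x=0$ and eliminate $y$ by \eqref{eq:2}. Then \eqref{eq:5} becomes $12(\delta-1)Kw_3=E'$, and \eqref{eq:J0} becomes $12(\delta-1)Fw_3=-E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
By Proposition~\ref{prop:fermion} we may assume that $\delta\ge7$ is an integer. Choose $h\in\C$ so that $h-1$ is an element of $Z$ with largest real part. Then $h,h+1\notin Z$. Both $P_1$ and $P_2$ vanish on $Z$, so \eqref{eq:J1}--\eqref{eq:J3} at $h-1$ give
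\[
x(h)=0,\qquad P_2(h)=(\delta+1)y(h),\qquad P_1(h+1)=0 .
\]
By \eqref{eq:1} it follows that
\[
\bigl(2h-(\delta-2)(\delta+1)\bigr)y(h)=0,\qquad (h+1)\,x(h+1)=0 .
\]

\step{Step 1: the case $y(h)\ne0$.} Here $h=(\delta-2)(\delta+1)/2$ and $x(h+1)=0$. Equations \eqref{eq:2} and \eqref{eq:J1} show that, up to a common nonzero factor,
\[
(u_1,u_2)=(\delta+1,2),\qquad(\delta-1)y=4\delta^2-\delta-1 .
\]
Then \eqref{eq:3} gives $c=12\delta^2-12\delta+28$. Substitution yields
\begin{align*}
R&=-6(4\delta^4-51\delta^3+212\delta^2-337\delta+228)\\
&=-6(4e^4+61e^3+317e^2+622e+368),\qquad e=\delta-7 .
\end{align*}
This is nonzero, contrary to Lemma~\ref{lem:R}.

\step{Step 2: the case $y(h)=0$, $u(h)\ne0$.} By \eqref{eq:2} and \eqref{eq:3}, $u$ is a singular vector. Up to scale $(u_1,u_2)=(-4h-2,3)$, and $(2h+1)c=2h(5-8h)$. Consequently
\[
(2h+1)K=-(h+2)(5h+1)(2h-1).
\]
Either $h=-1$, or \eqref{eq:J1} gives $4h+2=3\delta(\delta-1)/(2\delta-1)$, so that $h>1$. In both cases $K\ne0$ and $0<2h+4<\delta(\delta-1)$. So $L_1w=\delta u$ and $L_2w=0$ have the unique solution $w=\delta L_{-1}u/(2h+4)$. Now \eqref{eq:J0} reads
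\[
\Bigl(\frac{\delta(\delta-1)}{2h+4}-1\Bigr)f_3(u)=0 .
\]
But $f_3(u)=3(\delta-2)(\delta-3)-(4h+2)(2\delta-3)$. This is positive for $h=-1$, and equals $-6(3\delta^2-7\delta+3)/(2\delta-1)<0$ in the other case.

\step{Step 3: the case $y(h)=0$, $u(h)=0$.} Now $w$ is a nonzero multiple of $\Lambda$. Equations \eqref{eq:5} and \eqref{eq:J0} give $K=F=0$ at $h$. With $\eta=h+1$, this means
\[
c=13-3\eta-12/\eta,\qquad \delta=\eta+2\quad\text{or}\quad\delta=3\eta+3 .
\]
We pass to the point $\eta$, where $x(\eta)=0$. There $F$ equals $2\delta$ or $-6\eta$, so it is nonzero. If $u(\eta)$ vanished, then $y(\eta)=0$ by \eqref{eq:2} and $w(\eta)=0$ by \eqref{eq:4} and \eqref{eq:J0}, whereas $\eta\notin Z$. So $u(\eta)\ne0$, and \eqref{eq:x} determines it up to scale.

If $\delta=\eta+2$, we may take $(u_1,u_2)=(4\eta,\eta-3)$. Then
\[
R=6(\eta-1)(\eta+3)(\eta^3+9\eta^2+4\eta-32),
\]
which is positive because $\eta\ge5$.

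If $\delta=3\eta+3$, we may take $(u_1,u_2)=(-4\eta^2,15\eta^2+35\eta+12)$. Then
\[
R=18\eta(3\eta+4)(135\eta^4+297\eta^3-431\eta^2-337\eta-48).
\]
By Descartes' rule the quartic has exactly one positive root. It is negative at $4/3$ and positive at $5/3$, while $\eta$ is a positive element of $\frac13\Z$. Thus $R\ne0$ in both cases, contrary to Lemma~\ref{lem:R}.
\end{proof}

\section{Irrational and integral parameters}\label{sec:generic}

By Theorem~\ref{thm:deg}, $\delta=h_{r,s}$, where we take $rs$ minimal, and $U\in\cO_c$. Since $U$ generates $V$, the algebra $V$ is a union of objects of $\cO_c$. For $t<0$ all $h_{r,s}$ are nonpositive. So, up to $t\leftrightarrow t^{-1}$, we are in one of the cases (T1)--(T3).

\subsection{Irrational \texorpdfstring{$t$}{t}}

The next lemma is a form of the argument behind mirror extensions; compare \cite{CKM}. Its two factors may be interchanged.

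\begin{lem}[Separation of channels]\label{lem:nest}
Let $\mathcal A$ be an associative algebra in the completed Deligne product of two semisimple rigid categories. Let $X\boxtimes Y\subset\mathcal A$ with $X,Y$ simple and self-dual, and let $m_n:X^{\otimes n}\boxtimes Y^{\otimes n}\to\mathcal A$ be the product. Suppose that $m_2\circ(\id\boxtimes\coev_Y)$ is a nonzero multiple of $\ev_X$ followed by the unit. Then $m_2$ is nonzero on $S\boxtimes Y^{\otimes2}$ for every simple summand $S$ of $X^{\otimes2}$.
\end{lem}

\begin{proof}
Restrict $m_4$ along the two nested coevaluations $\one\to Y^{\otimes4}$. Multiplying the middle factors first, we obtain a nonzero multiple of the nested evaluation $X^{\otimes4}\to\one$. This is a nondegenerate pairing on $X^{\otimes2}$. But $m_4$ also factors through $m_2$ on the first two factors. If $m_2$ killed $S\boxtimes Y^{\otimes2}$, then $S$ would lie in the kernel of that pairing.
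\end{proof}

\begin{prop}\label{prop:irr}
If $t\notin\Q$, then \textup{(D)} holds.
\end{prop}

\begin{proof}
Here $U=L_{r,s}$. Every constituent $L_{a,b}$ of $V$ satisfies $(a^2-1)t+(b^2-1)t^{-1}\in\Q$. Since $t$ is irrational, all constituents other than $L_{1,1}$ have $a,b>1$ and the same ratio $(a^2-1)/(b^2-1)$. Thus Lemma~\ref{lem:nest} applies to $U$ in both directions. It shows that $V^+$ contains some $L_{3,b}$ and some $L_{a,3}$, with $a,b\ge3$.

Equality of the ratios gives $(a^2-1)(b^2-1)=64$, so $a=b=3$ and $r=s$. Put $\kappa=(1-c)/24$. Then $\delta=(r^2-1)\kappa$ and $h_{3,3}=8\kappa$. Lemma~\ref{lem:basic}(3) gives $8\kappa\ge2\delta$, so $r=2$ and $c=1-8\delta$. Finally $8\kappa$ and $6\kappa$ are integers, so $\delta=3\kappa\in\frac32\Z$.
\end{proof}

\subsection{Integral \texorpdfstring{$t$}{t}}

At $c=1$, products of primary vectors were related to Clebsch--Gordan products in \cite{DGR,Xu}. The second step below uses this relation at $c_{p,1}$.

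\begin{prop}\label{prop:int}
If $t=p\in\Z_{\ge1}$, then \textup{(C)} holds.
\end{prop}

\begin{proof}
By (T2), $U=X\boxtimes Y$ with $X=L_{r,1}$, $Y=L_{1,s}$ and $s\le p$.

\step{Step 1: $s=1$.} Otherwise $1<s<p$ by \eqref{eq:cong}. The weights $h_{1,\ell}$ with $3\le\ell\le p$ are negative. Hence $\Hom(Y\boxtimes Y,V)$ is spanned by $\ev_Y$. Since $(W,W)\ne0$ and $\dim X=\pm r\ne0$, the product $m_2$ restricted along $\coev_X$ is a nonzero multiple of $\ev_Y$. So $m_4$ restricted along $\coev_X\otimes\coev_X$ is a nonzero multiple of $\ev_Y\otimes\ev_Y$.

The summands $L_{a,1}$ of $X\boxtimes X$ have $a$ odd. They have trivial twist and trivial monodromy with $Y$. The twist of $U\boxtimes U$ is therefore $\id\boxtimes\theta_{Y\boxtimes Y}$. Since $V^+$ has integer weights, applying this twist to the middle factors does not change $m_4$. Thus
\[
(\ev_Y\otimes\ev_Y)(\id\otimes\theta_{Y\boxtimes Y}\otimes\id)=\ev_Y\otimes\ev_Y .
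\]
By rigidity $\theta_{Y\boxtimes Y}=\id$. This is false, because $h_{1,3}=2/p-1\notin\Z$.

\step{Step 2: $r=3$.} Now $V$ corresponds to an $SL_2$-module $\mathcal A$ with a product, generated by the $r$-dimensional representation. On generators the product is commutative up to a scalar. That scalar is $(-1)^{r-1}$, because the invariant component of the product is nonzero. If $r$ were even, products of generators would be alternating, and products of more than $r$ of them would vanish. This is impossible, since $\one$ is a quadratic expression in the generators.

So $r=2J+1$, and $\mathcal A$ is a finitely generated commutative algebra with an action of $G=PSL_2(\C)$ and no nontrivial invariant ideal. It is therefore the coordinate ring of a closed orbit $Gf=G/\Gamma$ in the representation of spin $J$, and $\Gamma$ is reductive. The $\Z/2$-grading shows that $-f\in Gf$. Hence $V^+$ corresponds to $\C[G/\Gamma_0]$, where the stabilizer $\Gamma_0$ of $\{\pm f\}$ contains $\Gamma$ with index two.

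Spin $j$ corresponds to the weight $h_j=pj(j+1)-j$. By Lemma~\ref{lem:basic}(3), $h_j\ge2h_J$ whenever $j>0$ and $\Gamma_0$ has an invariant of spin $j$. The groups $G$, $A_4$ and $A_5$ have no subgroup of index two. So $\Gamma_0$ is $S_4$ or lies in the normalizer of a torus.

In the first case $\Gamma=A_4$, which forces $J\ge3$. But $S_4$ has an invariant of spin $4$, and $h_4=20p-4<24p-6=2h_3$. In the second case there is an invariant of spin $2$, which forces $J=1$. Thus $\delta=2p-1$.
\end{proof}

\section{Minimal central charges}\label{sec:minimal}

Let $t=p/q$ with $p,q\ge2$ coprime. We do not yet know that $\om$ is simple. We therefore attach to $V$ an algebra in a semisimple category.

Let $\cT_X$ and $\cT_Y$ be the Temperley--Lieb categories generated by $X_2$ and $Y_2$. In the notation of Section~\ref{sub:TL}, their orders are $q$ and $p$. By (T3), the functor $\cT_Y\to\cO_c$ sends $T_{s-1}$ to $Y_s$ for $s\le p$. It does not kill $T_{p-1}$, so it is faithful. The same holds for $\cT_X$.

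Let $\cT$ be the category of pairs $(A,B)$ with $A\in\cT_X$ and $B\in\cT_Y$, whose morphism spaces are the tensor products of those of the factors. Let $\Phi:\cT\to\cO_c$ be the monoidal functor given by $\boxtimes$. Define
\[
\mathcal F(T)=\Hom(\Phi(T),V).
\]
These spaces are finite-dimensional, and $\mathcal F(\one)=\C$. The product of $V$ gives associative maps $\mathcal F(T)\otimes\mathcal F(T')\to\mathcal F(T\otimes T')$. Let $\mathcal N(T)$ consist of the $g\in\mathcal F(T)$ such that
\[
(g\cdot g')\circ\Phi(\alpha)=0\quad\text{for all }T',\ g'\in\mathcal F(T'),\ \alpha:\one\to T\otimes T' .
\]
This is a subfunctor and a right ideal, compatible with $V=V^+\oplus V^-$. The monodromy of $X_2$ with $Y_2$ is the scalar $-1$, so the braiding on the image of $\Phi$ comes from $\cT$ up to signs. Since $V$ is supercommutative, $\mathcal N$ is a two-sided ideal.

\begin{lem}\label{lem:negl}
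If $A$ or $B$ is negligible, then $\mathcal N(A,B)=\mathcal F(A,B)$.
\end{lem}

\begin{proof}
Suppose that $B$ is negligible. Negligible objects form a tensor ideal, and $\alpha$ is a sum of products of morphisms in the two factors. Restrict along the morphism in $\cT_X$. It then suffices to prove that $g\circ\Phi(\iota)=0$ for $T_{2p-2}\in\cT_Y$ and every $g:\Phi(T_{2p-2})\to V$.

Suppose that $\om$ is the minimal model $L_{1,1}$. The module $Y_p$ has no nonzero quotient that is a module over $L_{1,1}$, so $Y_p\boxtimes L_{1,1}=0$. Hence $Y_p\boxtimes V=0$. By rigidity $\Hom(Y_p\boxtimes M,V)=0$ for all $M$, and so $g=0$.

Suppose that $\om=\Vir^c$. Since $L_0$ is diagonalizable on $V$, the map $g$ kills the nilpotent part of the twist. By \eqref{eq:log}, $g\,\Phi(\iota)\Phi(\iota^*)=0$. Here $g\,\Phi(\iota)$ is a multiple of the injective map $\Vir^c\to V$, and $\Phi(\iota^*)\ne0$ by faithfulness. So that multiple is zero.
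\end{proof}

Thus $\mathcal F/\mathcal N$ descends to the Deligne product of the semisimple quotients of $\cT_X$ and $\cT_Y$. We denote its simple objects by $X_a\boxtimes Y_b$, with $a<q$ and $b<p$. The functor $\mathcal F/\mathcal N$ is represented by a connected algebra $\overline V=\overline V^+\oplus\overline V^-$ with nondegenerate pairing. If $X_a\boxtimes Y_b$ occurs in $\overline V^\pm$, there is a nonzero map $K_{a,b}\to V^\pm$. So $V^\pm$ then has a primary vector of weight $h_{a,b}$.

\begin{lem}\label{lem:survive}
We have $\delta=h_{r,s}$ for some $r<q$ and $s<p$ such that $X_r\boxtimes Y_s$ occurs in $\overline V^-$ and pairs nontrivially with itself.
\end{lem}

\begin{proof}
Start with $\delta=h_{r,s}$ and $rs$ minimal. Since $h_{r,s}=h_{r-q,s-p}$, we have $r\le q$ or $s\le p$. By \eqref{eq:cong} and symmetry we may assume $r<q$. Let $T=(T_{r-1},T_1^{\otimes(s-1)})$. Theorem~\ref{thm:deg} and (T3) give surjections $\Phi(T)\to K_{r,s}\to U$. Let $g\in\mathcal F(T)$ be their composite. The image of $g\cdot g$ contains $\one$.

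By (T3), the class of $\Phi(T\otimes T)$ in the Grothendieck group is a sum of classes $[K_{a,b}]$ with $a,b$ odd and $a<2q-1$. The class $[K_{1,1}]$ occurs $n=\dim\Hom(\one,T\otimes T)$ times. Now $h_{a,b}=0$ only for $(a,b)=(kq\pm1,kp\pm1)$, with equal signs. Parity excludes $k=1$, and the bound on $a$ excludes $k\ge2$. Hence $L_{1,1}$ has multiplicity $n$ in $\Phi(T\otimes T)$.

The coevaluation of $X_r$ is split injective, and $\cT_Y\to\cO_c$ is faithful. So the maps $\Phi(\alpha)$ with $\alpha:\one\to T\otimes T$ give $n$ independent vacuum vectors. The quotient by the submodule they generate has no composition factor $L_{1,1}$. Therefore $g\cdot g$ does not kill all of them, and $g\notin\mathcal N(T)$.

By Lemma~\ref{lem:negl}, the restriction of $g$ to some summand $(T_{r-1},T_{b-1})$ with $b<p$ is not in $\mathcal N$. It is a nonzero map $K_{r,b}\to U$. So $L_{r,b}$ is a composition factor of $M(\delta)$, which forces $\delta=h_{r,b}$. Rename $b$ as $s$. Since $V^-_\delta=\C W$, the object $X_r\boxtimes Y_s$ has multiplicity one in $\overline V^-$. It therefore pairs nontrivially with itself.
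\end{proof}

\begin{prop}\label{prop:min}
If $t=p/q$ with $p,q\ge2$ coprime, then \textup{(A)} or \textup{(B)} holds.
\end{prop}

\begin{proof}
Take $r,s$ from Lemma~\ref{lem:survive}. By symmetry we may assume that $p$ is odd. Let $\mathcal A_X$ and $\mathcal A_Y$ be the sums of the constituents $X_a\boxtimes\one$ and $\one\boxtimes Y_b$ of $\overline V^+$ with $a,b$ odd. They are connected commutative algebras with trivial twist and nondegenerate pairing. So \eqref{eq:KO} applies to both. In particular $\mathcal A_Y=\one$.

\step{Step 1: $Y_s$ is invertible.} Otherwise $Y_s\otimes Y_s$ contains $Y_3$. Since $\mathcal A_Y=\one$, Lemma~\ref{lem:nest} shows that some $X_a\boxtimes Y_3$ occurs in $\overline V^+$. Then \eqref{eq:cong} gives $9\equiv1\pmod p$, which is false. So $s=1$ or $s=p-1$. Consequently $\delta=h_{r_0,1}$ with $r_0=r$ or $r_0=q-r$.

\step{Step 2: the possibilities for $X_r$.} If $X_r$ is invertible, then $r_0=q-1$ because $\delta>0$. This gives $\delta=(p-2)(q-2)/4$, which is (A).

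Suppose that $X_r$ is not invertible. The product maps $X_r\otimes X_r$ to $\mathcal A_X$. By Lemma~\ref{lem:nest}, its image cannot be just $\one$. Hence $\mathcal A_X$ is one of the algebras \eqref{eq:KO}, of order $q$.

If $\mathcal A_X=X_1\oplus X_{q-1}$, then $X_{q-1}\subset X_r\otimes X_r$. This forces $r=q/2$, contrary to \eqref{eq:cong}.

If $q=30$ and $X_{11}\subset\mathcal A_X$, then \eqref{eq:cong} gives $r_0\in\{11,19\}$. But $V^+$ has a primary vector of weight $h_{11,1}=p-5$, which is nonzero and at most $\delta$. This contradicts Lemma~\ref{lem:basic}(3).

So $q=12$ and $\mathcal A_X=X_1\oplus X_7$. Now \eqref{eq:cong} gives $r_0\in\{5,7\}$, and Lemma~\ref{lem:basic}(3) excludes $r_0=7$. Hence $\delta=h_{5,1}=(p-4)/2$, which is (B).
\end{proof}

\section{Existence and completion of the proof}\label{sec:completion}

\subsection{The four series}

All four series appear in the literature cited in the introduction. We include short constructions for completeness.

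It suffices to find a vertex operator superalgebra with a primary vector $W$ of weight $\delta$ such that
\begin{equation}\label{eq:exist}
W_{(2\delta-1)}W\ne0,\qquad W_{(j)}W\in\om\quad(j\ge0).
\end{equation}
Indeed, the subalgebra generated by $\omega$ and $W$ is then strongly generated by them, and $W$ survives in its simple quotient. We also use that the braiding of an irreducible module of lowest weight $\delta$ with itself acts on an irreducible channel of lowest weight $h$ by $e^{\pi i(h-2\delta)}$. This follows from skew-symmetry, applied to the leading coefficient.

\step{Series (A).} The minimal model has the simple current $L_{q-1,1}$ of order two and weight $\delta$. Its self-braiding is $(-1)^{2\delta}$. So $L_{1,1}\oplus L_{q-1,1}$ is a vertex operator superalgebra \cite{CKL}, and it satisfies \eqref{eq:exist}.

\step{Series (B).} Five free fermions form an extension of $\widehat{\mathfrak{sl}}_2$ at level $10$. This gives a simple supercommutative algebra with even part $T_0\oplus T_6$ and odd part $T_4\oplus T_{10}$. By Galois conjugation we obtain an extension
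\[
(L_{1,1}\oplus L_{7,1})\oplus(L_{5,1}\oplus L_{11,1})
\]
of the minimal model with $t=p/12$. Since $h_{7,1}=p-3>2h_{5,1}$, the highest-weight vector of $L_{5,1}$ satisfies \eqref{eq:exist}.

\step{Series (C).} These are the singlet algebras \cite{Ka,Ad}.

\step{Series (D).} These are Flohr's algebras \cite{Fl}. We argue as Evans does for their even parts \cite{Ev}. Here $t+t^{-1}=2+4\delta/3$ is an even integer greater than $2$. So $t\notin\Q$, and $X_2$ and $Y_2$ have the same dimension. Thus $\cC_X$ and $\cC_Y$ are the same Temperley--Lieb category, and the canonical algebra $\bigoplus_{r\ge1}L_{r,r}$ is an associative algebra generated by $L_{2,2}$.

The product on $L_{2,2}\boxtimes L_{2,2}$ factors through $L_{1,1}\oplus L_{3,3}$. We have $h_{2,2}=\delta$ and $h_{3,3}=8\delta/3\in2\Z$, so the braiding acts on both channels by $(-1)^{2\delta}$. The algebra is therefore supercommutative, and it is a vertex operator superalgebra by \cite{CMY}. Since $h_{3,3}>2\delta$, it satisfies \eqref{eq:exist}.

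\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Theorem~\ref{thm:deg} and Propositions~\ref{prop:irr}, \ref{prop:int} and~\ref{prop:min}. Existence was just shown, and uniqueness is Lemma~\ref{lem:basic}(2). The last assertion holds because $C=0$ unless $\delta$ is an even integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nogo}]
Otherwise \eqref{eq:exist} holds, so Theorem~\ref{thm:main} applies to a subquotient of $V$. Every central charge in that theorem is rational and less than $1$.
\end{proof}

\subsection{Concluding remarks}

For $\delta=9,10,11$, Theorem~\ref{thm:main} gives exactly the entries with $C=0$ in \cite[Table~1]{EHH}. For $\delta=13$ it shows that the singlet algebra at $c=-209/7$ is the only $\cW(2,13)$-algebra. The irrational solutions at $\delta=5$ show that a lower bound on integer weights is needed.

We have not treated even $\delta$ with $C\ne0$, a class that includes $\cW(2,16)$ and $\cW(2,36)$ at $c=1$. There the Jacobi identity has terms quadratic in $W$, and Section~\ref{sec:jacobi} does not apply.

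\begin{thebibliography}{99}
\bibitem{Ad} D.~Adamovi\'c, \emph{Classification of irreducible modules of certain subalgebras of free boson vertex algebra}, J. Algebra 270 (2003).
\bibitem{BFKNRV} R.~Blumenhagen, M.~Flohr, A.~Kliem, W.~Nahm, A.~Recknagel, R.~Varnhagen, \emph{W-algebras with two and three generators}, Nucl. Phys. B361 (1991).
\bibitem{Bo} P.~Bouwknegt, \emph{Extended conformal algebras}, Phys. Lett. B207 (1988).
\bibitem{BS} P.~Bouwknegt, K.~Schoutens, \emph{W-symmetry in conformal field theory}, Phys. Rep. 223 (1993).
\bibitem{BW} P.~Bowcock, G.~Watts, \emph{On the classification of quantum W-algebras}, Nucl. Phys. B379 (1992).
\bibitem{Co} K.~Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, arXiv:1712.06248.
\bibitem{CJORY} T.~Creutzig, C.~Jiang, F.~Orosz Hunziker, D.~Ridout, J.~Yang, \emph{Tensor categories arising from the Virasoro algebra}, arXiv:2002.03180.
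\bibitem{CKL} T.~Creutzig, S.~Kanade, A.~Linshaw, \emph{Simple current extensions beyond semi-simplicity}, Commun. Contemp. Math. 22 (2020).
\bibitem{CKM} T.~Creutzig, S.~Kanade, R.~McRae, \emph{Gluing vertex algebras}, Adv. Math. 396 (2022).
\bibitem{CMY} T.~Creutzig, R.~McRae, J.~Yang, \emph{Direct limit completions of vertex tensor categories}, Commun. Contemp. Math. 24 (2022).
\bibitem{DKW} A.~De Sole, V.~Kac, M.~Wakimoto, \emph{On classification of Poisson vertex algebras}, arXiv:1004.5387.
\bibitem{DGR} C.~Dong, R.~Griess, A.~Ryba, \emph{Rank one lattice type vertex operator algebras and their automorphism groups, II}, J. Algebra 217 (1999).
\bibitem{EFHHNV} W.~Eholzer, M.~Flohr, A.~Honecker, R.~H\"ubel, W.~Nahm, R.~Varnhagen, \emph{Representations of W-algebras with two generators and new rational models}, Nucl. Phys. B383 (1992).
\bibitem{EHH} W.~Eholzer, A.~Honecker, R.~H\"ubel, \emph{How complete is the classification of W-symmetries?}, Phys. Lett. B308 (1993); hep-th/9302124.
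\bibitem{EH} W.~Eholzer, R.~H\"ubel, \emph{Fusion algebras of fermionic rational conformal field theories via a generalized Verlinde formula}, hep-th/9307031.
\bibitem{Ev} D.~E.~Evans, \emph{A vertex operator algebra for the S-fold realisation of a non-unitary Haagerup--Izumi modular fusion category}, arXiv:2610.26341.
\bibitem{Fl} M.~Flohr, \emph{W-algebras, new rational models and completeness of the $c=1$ classification}, Comm. Math. Phys. 157 (1993).
\bibitem{GR} T.~Gannon, B.~Rayhaun, \emph{Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras}, arXiv:2609.00122.
\bibitem{GW} F.~Goodman, H.~Wenzl, \emph{Ideals in the Temperley Lieb category}, math/0206301.
\bibitem{KR} V.~Kac, A.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.
\bibitem{Ka} H.~Kausch, \emph{Extended conformal algebras generated by a multiplet of primary fields}, Phys. Lett. B259 (1991).
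\bibitem{KW} H.~Kausch, G.~Watts, \emph{A study of W-algebras using Jacobi identities}, Nucl. Phys. B354 (1991).
\bibitem{KO} A.~Kirillov, V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002).
\bibitem{Li} H.~Li, \emph{Determining fusion rules by $A(V)$-modules and bimodules}, J. Algebra 212 (1999).
\bibitem{Mc} R.~McRae, \emph{On the tensor structure of modules for compact orbifold vertex operator algebras}, Math. Z. 296 (2020).
\bibitem{MS} R.~McRae, V.~Sopin, \emph{Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge}, arXiv:2302.08907.
\bibitem{MY} R.~McRae, J.~Yang, \emph{Structure of Virasoro tensor categories at central charge $13-6p-6p^{-1}$ for integers $p>1$}, arXiv:2011.02170.
\bibitem{Xu} S.~Xu, \emph{$C_2$-cofiniteness and rationality of the icosahedral orbifold $V_{L_2}^{A_5}$}, arXiv preprint, 2026.
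\bibitem{Za} A.~Zamolodchikov, \emph{Infinite additional symmetries in two-dimensional conformal quantum field theory}, Theoret. Math. Phys. 65 (1985).
\end{thebibliography}

\end{document}
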